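# Front fluctuations and the fractal dimension of the many-body operator cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weight that a Ruelle-Pollicott eigenoperator of a quantum circuit carries on operators of length $s$ grows as $e^{d_{\rm s}s}$. Duh and Žnidarič conjectured that, for an isolated leading resonance, $d_{\rm s}v_{\rm B}=d_{\rm T}$, where $d_{\rm T}$ is the decay rate of correlations and $v_{\rm B}$ the butterfly velocity. We disprove this and derive the relation that replaces it: $2d_{\rm T}$ and $-d_{\rm s}$ are the intercept and the initial slope of the large-deviation function of the operator length. We then construct deterministic, translation-invariant circuits whose leading resonance is isolated uniformly in the truncation, and in which all local operators spread with the same velocity and a diffusively broadening front. We compute their partial norms and condition number exactly. The ratio $d_{\rm s}v_{\rm B}/d_{\rm T}$ always exceeds one in these circuits and can be arbitrarily large.

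## I. Introduction

**Operator cascade.–** Relaxation in an infinite quantum circuit can be studied by restricting its Heisenberg propagator $\mathcal U$ to operators of length at most $r$ [1,2]. An isolated leading eigenvalue $\lambda_1$ of the resulting matrix $\mathcal U_r$ is a Ruelle-Pollicott (RP) resonance, with decay rate $d_{\rm T}=-\ln|\lambda_1|$. Duh and Žnidarič [3] found numerically that the weight $w_s$ of its eigenvector on length $s$ grows as $\mu^s$, and its condition number $\kappa_1$ as $\mu^r$. They interpreted $d_{\rm s}=\ln\mu$ as a fractal dimension and conjectured that

$$d_{\rm s}v_{\rm B}=d_{\rm T}\tag{1}$$

holds as $r\to\infty$ whenever $\lambda_1$ is isolated. Equation (1) has been derived for dual-unitary circuits [3] and for solvable CMV matrices [4]. In both cases long operators evolve by a shift, so their fronts are sharp.

**Fluctuating fronts.–** In random circuits an operator front performs a biased random walk [5,6]. Its rare trajectories govern commutators outside the butterfly cone [7], two-point functions [8], and the RP gap [9,10]. These works suggest that the mean velocity is insufficient to describe relaxation, and we take the large-deviation viewpoint from them. Their exact results concern ensemble averages, however, whereas Eq. (1) concerns an eigenvector of one fixed circuit.

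**Solvable circuits.–** Testing Eq. (1) requires a circuit with a fluctuating front and a gap that survives as $r\to\infty$. Generic dual-unitary qubit circuits [11] are mixing at every finite support [12], but this does not bound the gap uniformly. Mixing Clifford circuits [13] permute Pauli strings and have no nonzero resonance. Our circuit uses the three families of world lines of tri-unitary circuits [14], and an ordering of operator ends like the one found for dual-unitary circuits in Ref. [15]. We add a mechanism that makes the front diffuse, and a spectral bound that is independent of $r$.

### A. Summary of results

Two results hold for general circuits. First, any decaying resonance that is visible in a local correlation function has an exponentially diverging condition number. Second, let $I(u)$ be the decay rate of the probability that an operator has length at most $ut$ at time $t$. For a resonance that is isolated in the sense of Eq. (7) below, and all sufficiently small $u$,

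$$I(u)=2d_{\rm T}-d_{\rm s}u.\tag{2}$$

Equation (1) says that this line reaches zero at $u=2v_{\rm B}$. That is impossible if $I$ is convex and has a Gaussian minimum.

The third result is an unconditional counterexample. For every $\lambda\in(0,1)$ and integer $N\ge1$ we construct a circuit with $\lambda_1=\lambda$ and $|\lambda_2|\le\lambda^2$ for all $r$, in which

$$v_{\rm B}=4+Np,\qquad \lambda=\mu^{-4}\left(1-p+p/\mu\right)^N,\tag{3}$$

with $3/4<p\le4/5$. These relations violate Eq. (1) for every $\lambda$ and $N$. We know of no earlier proof, for a fixed interacting circuit, that a nonzero leading eigenvalue of $\mathcal U_r$ stays isolated as $r\to\infty$.

## II. Cascade and large deviations

### A. The truncated propagator

Consider a translation-invariant Floquet circuit of finite depth on an infinite chain of finite-dimensional cells. Operators carry the normalized Hilbert-Schmidt inner product. An orthonormal basis is given by *strings*, that is, products of Pauli matrices, or of clock and shift matrices for subsystems other than qubits. The identity is excluded. The *ends* of a string are its outermost nontrivial cells, and its length $S$ counts the cells from one end to the other.

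In the sector of quasimomentum $k$, strings modulo translations form an orthonormal basis, and matrix elements are Fourier sums of those in position space. Identities between translation-invariant finite-range superoperators therefore hold in every sector. We fix $k$, write $P_s$ and $P_{\le s}$ for the length projectors, and set $\mathcal U_r=P_{\le r}\mathcal UP_{\le r}$. The maps $\mathcal U^{\pm1}$ change the length by at most $2v$, where $v$ is the light-cone velocity.

For a normalized operator $A$ of length at most $s_0$, define the distribution $\Pr(S_t=s)=\|P_s\mathcal U^tA\|^2$ and the functions

$$F(\theta)=\limsup_{t\to\infty}\frac1t\ln\mathbb E\,e^{\theta S_t},\qquad I(u)=-\limsup_{t\to\infty}\frac1t\ln\Pr(S_t\le ut),\quad u>0.\tag{4}$$

Since $0<S_t\le s_0+2vt$, the function $F$ is continuous and nondecreasing, and $F(\theta)\le2v\theta$ for $\theta\ge0$. We write $\tilde F$ for the same function defined with $\mathcal U^{-1}$.

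This section uses only unitarity and the bound on the change of length. It therefore also applies in higher dimensions, with $S$ the side of the smallest cube containing a string.

### B. Diverging condition number

Let $\lambda^{(r)}$ be a simple eigenvalue of $\mathcal U_r$ with unit right and left eigenvectors $\mathfrak R$ and $\mathfrak L$. Its condition number is $\kappa^{(r)}=1/|\langle\mathfrak L|\mathfrak R\rangle|$. Its coefficient in the autocorrelation function of $A$ is $c^{(r)}=\langle A|\mathfrak R\rangle\langle\mathfrak L|A\rangle/\langle\mathfrak L|\mathfrak R\rangle$.

**Result 1.** *Suppose that $|\lambda^{(r)}|\to e^{-d_{\rm T}}\in(0,1)$ and that $c^{(r)}$ stays bounded away from zero. If $\theta,\tilde\theta\ge0$ satisfy $F(\theta)<2d_{\rm T}$ and $\tilde F(\tilde\theta)<2d_{\rm T}$, then for some $C>0$ and all large $r$,*

$$\kappa^{(r)}\ge C\,e^{(\theta+\tilde\theta)r/2}.\tag{5}$$

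*In particular, $\liminf_r r^{-1}\ln\kappa^{(r)}\ge d_{\rm T}/v$.*

To prove this, note that $\chi=(\mathcal U-\lambda^{(r)})\mathfrak R=(1-P_{\le r})\mathcal U\mathfrak R$ has norm at most one and contains only lengths above $r$. The Neumann series gives $\mathfrak R=\sum_{t\ge1}(\lambda^{(r)})^{t-1}\mathcal U^{-t}\chi$. By Markov's inequality,

$$|\langle A|\mathfrak R\rangle|\le\sum_{t\ge1}|\lambda^{(r)}|^{t-1}\Pr(S_t>r)^{1/2}\le e^{-\theta r/2}\sum_{t\ge1}|\lambda^{(r)}|^{t-1}\left(\mathbb E\,e^{\theta S_t}\right)^{1/2}.\tag{6}$$

The last sum is bounded uniformly for large $r$ because $F(\theta)<2d_{\rm T}$. The same argument applies to $\mathfrak L$, and $\kappa^{(r)}=|c^{(r)}|/|\langle A|\mathfrak R\rangle\langle\mathfrak L|A\rangle|$ gives Eq. (5).

### C. Temporal decay and many-body fractality

We say that $A$ relaxes through an isolated resonance $\lambda_1$ if there is a formal sum of strings $\mathfrak R_1$, with $c_1=\langle A|\mathfrak R_1\rangle\ne0$, such that for all $s$ and $t$

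$$\|P_{\le s}(\mathcal U^tA-\lambda_1^t\mathfrak R_1)\|\le C\Lambda^s\rho^t.\tag{7}$$

Here $C$, $\Lambda>1$ and $0<\rho<|\lambda_1|<1$ are constants. This is the single-resonance approximation of Ref. [3], with an error that may grow exponentially with length. Define

$$w_s=\|P_s\mathfrak R_1\|^2,\qquad W_s=\sum_{j\le s}w_j,\qquad d_{\rm s}=\limsup_{s\to\infty}\frac{\ln W_s}{s}.$$

**Result 2.** *Assume Eq. (7).*

*(a) The exponent $d_{\rm s}$ is finite, and Eq. (2) holds for $0<u<u_0:=\ln(|\lambda_1|/\rho)/\ln\Lambda$.*

*(b) The exponent is bounded from both sides by*

$$F(d_{\rm s})\ge2d_{\rm T},\qquad d_{\rm s}\le\theta_*:=\inf\{\theta>0:F(-\theta)=-2d_{\rm T}\}.\tag{8}$$

*In particular, $d_{\rm s}\ge d_{\rm T}/v>0$.*

*(c) If $I$ is convex, then $d_{\rm s}=\theta_*$. If also $S_t/t\to2v_{\rm B}$ in probability, then $d_{\rm s}v_{\rm B}\ge d_{\rm T}$. The inequality is strict whenever $I(2v_{\rm B}-\eta)=o(\eta)$ as $\eta\downarrow0$, as for a Gaussian front.*

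For (a), put $s=\lfloor ut\rfloor$ in Eq. (7). For $u<u_0$ the error is $o(|\lambda_1|^t)$, while $W_s\ge|c_1|^2$ once $s\ge s_0$. Hence

$$\Pr(S_t\le ut)=(1+o(1))\,|\lambda_1|^{2t}\,W_{\lfloor ut\rfloor}.$$

Since $W_s$ is nondecreasing, this gives Eq. (2). Finiteness of $d_{\rm s}$ follows from $I\ge0$.

For (b), Eq. (7) and unitarity give

$$\langle\mathcal U^tA|\mathfrak R_1\rangle=\lim_{m\to\infty}\lambda_1^{-m}\langle A|\mathcal U^{m-t}A\rangle=\lambda_1^{-t}c_1.$$

By the Cauchy-Schwarz inequality, $|c_1|^2e^{2d_{\rm T}t}\le\mathbb E\,e^{\theta S_t}\sum_se^{-\theta s}w_s$. The sum converges for $\theta>d_{\rm s}$, so continuity of $F$ gives the first bound.

For the second bound we use, for $\theta>0$,

$$F(-\theta)=-\inf_{u>0}\,[I(u)+\theta u].\tag{9}$$

One direction follows from $\mathbb E\,e^{-\theta S_t}\ge e^{-\theta ut}\Pr(S_t\le ut)$. The other follows by dividing the bounded range of $S_t/t$ into intervals of width $\delta$ and letting $\delta\to0$. Equations (2) and (9) imply $F(-\theta)>-2d_{\rm T}$ for $\theta<d_{\rm s}$, which proves $d_{\rm s}\le\theta_*$.

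For (c), convexity extends Eq. (2) to the inequality $I(u)\ge2d_{\rm T}-d_{\rm s}u$ for all $u>0$. Equation (9) then gives $F(-d_{\rm s})=-2d_{\rm T}$, so $d_{\rm s}=\theta_*$. Since $I(u)=0$ for $u>2v_{\rm B}$, the same inequality gives $d_{\rm s}v_{\rm B}\ge d_{\rm T}$. Equality would imply $I(2v_{\rm B}-\eta)\ge d_{\rm s}\eta$, which proves the last claim.

For a sharp front, meaning $F(\theta)=2v_{\rm B}\theta$ for $\theta\ge-d_{\rm T}/v_{\rm B}$, the two bounds (8) coincide and give Eq. (1). The heuristic derivation in Ref. [3] uses the single-resonance approximation up to $s=2v_{\rm B}t$, whereas Eq. (7) guarantees it only up to $s=u_0t$.

## III. A solvable circuit with diffusive fronts

### A. The model

Fix $\lambda\in(0,1)$ and $N\ge1$. Set $\epsilon=\lambda^2/(N+1)$ and take $n$ large. Each cell has three registers:

- Two *movers* $\mathsf L$ and $\mathsf R$ consist of $n$ qubits each, with basis labels $z_{\mathsf L},z_{\mathsf R}\in\mathbb F_2^n$.
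- A resting register $\mathsf C$ contains $n$ qubits with label $z_{\mathsf C}$, one *emitter* qubit, and *dials* numbered $0,\dots,N$ for each mover.

The basis states of a dial are the elements of the $n$-qubit Clifford group modulo phases. We denote the operator $\sigma^{\rm z}$ of the emitter by $\sigma$.

For each register $\mathsf X$, the gate $G_{\mathsf X}$ applies a unitary $u_{\mathsf X}(z)$ to $\mathsf X$, controlled by the sum $z$ of the labels of the other two registers. Let $\mathcal G_{\mathsf X}$ be the Heisenberg action of this gate in all cells. On traceless operators $a$ of $\mathsf X$, define

$$M_{\mathsf X}(\xi)\,a=2^{-n}\sum_z(-1)^{\xi\cdot z}\,u_{\mathsf X}(z)^\dagger a\,u_{\mathsf X}(z).\tag{10}$$

With $Z^\xi$ the diagonal Pauli string with entries $(-1)^{\xi\cdot z}$, Fourier inversion gives

$$\mathcal G_{\mathsf R}(1_{\mathsf L}\otimes1_{\mathsf C}\otimes a)=\sum_\xi Z^\xi_{\mathsf L}\otimes Z^\xi_{\mathsf C}\otimes M_{\mathsf R}(\xi)a,\tag{11}$$

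and likewise for the other two gates. We require

$$\|M_{\mathsf X}(\xi)\|\le\epsilon\ \ \text{for }(\mathsf X,\xi)\ne(\mathsf C,0),\qquad M_{\mathsf C}(0)=\lambda|\sigma\rangle\langle\sigma|\oplus M',\quad\|M'\|\le\epsilon.\tag{12}$$

Appendix A shows that such unitaries exist.

Three more layers are needed. The shift $\mathcal T$ moves every $\mathsf R$ one cell to the right and every $\mathsf L$ one cell to the left. The shift $\mathcal D$ does the same to only the first qubit of each mover. Both are products of two SWAP layers. The layer $\mathcal K_i$ applies to each mover the Clifford unitary stored in its $i$th dial. One period is

$$\mathcal U=(\mathcal T\mathcal G_{\mathsf C})(\mathcal T\mathcal G_{\mathsf L})(\mathcal T\mathcal B)(\mathcal T\mathcal G_{\mathsf R}),\qquad\mathcal B=\mathcal K_N\mathcal D\,\mathcal K_{N-1}\cdots\mathcal D\,\mathcal K_0.\tag{13}$$

We call the four brackets *substeps*. The gates are the same in every cell and every period, and no ensemble average is taken. Set

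$$p=\frac{3\cdot4^{n-1}}{4^n-1},\qquad v_{\rm B}=4+Np.\tag{14}$$

**Result 3.** *The following hold in every quasimomentum sector.*

*(a) For every $r\ge1$, $\lambda$ is a simple eigenvalue of $\mathcal U_r$, and all other eigenvalues have modulus at most $\lambda^2$.*

*(b) All correlations of traceless local operators decay exponentially. For every such operator, $(S_t-2v_{\rm B}t)/\sqrt t$ converges in distribution to a centered Gaussian of variance $2Np(1-p)$.*

*(c) Let $\mu>1$ solve Eq. (3). For both leading eigenvectors, normalized to unit overlap with $\sigma$, the partial norms $w_s$ do not depend on $r\ge s$, and $w_s/\mu^s$ has a finite positive limit. So does $\kappa_1/\mu^r$.*

We first determine how operator ends move. Parts (a) and (c) are then proved in Secs. III C and III D, and part (b) in Appendix B.

### B. Outgoing ends

Call a right end *outgoing* if $\mathsf R$ is the only nontrivial register in its cell. Call a left end outgoing if only $\mathsf L$ is nontrivial there. Let $P_{\rm o}$ project on strings with two outgoing ends, and let $\zeta_m$ be a binomial variable with parameters $(m,p)$. Each substep $\mathcal V$ has three properties.

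1. An outgoing end stays outgoing.
2. An end that moves outward during the substep is outgoing after it.
3. For any function $f$,

$$P_{\rm o}\mathcal V^\dagger f(S)\mathcal VP_{\rm o}=\begin{cases}f(S+2)\,P_{\rm o},&\mathcal V=\mathcal T\mathcal G_{\mathsf X},\\ \mathbb E f(S+2+\zeta_{2N})\,P_{\rm o},&\mathcal V=\mathcal T\mathcal B.\end{cases}\tag{15}$$

The same identity holds for the position of a single outgoing end, with outward displacements $1$ and $1+\zeta_N$.

We verify these for the right end. On-site layers do not change the set of nontrivial cells. If a traceless $a$ acts only on $\mathsf R$, the partial trace of $G_{\mathsf X}^\dagger aG_{\mathsf X}$ over $\mathsf R$ is ${\rm tr}(a)1=0$, whether $\mathsf R$ is the target or a control. Thus $\mathsf R$ stays nontrivial in an outgoing end cell, and $\mathcal T$ carries it one cell further, beyond all $\mathsf L$ and $\mathsf C$ content. Moreover, only $\mathsf R$ can pass the old end. This proves all three properties for $\mathcal T\mathcal G_{\mathsf X}$.

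Inside $\mathcal B$, call the end *ready for $\mathcal K_i$* if, in its cell, $\mathsf R$ is nontrivial and the $\mathsf R$ dials $i,\dots,N$ are trivial. An outgoing end is ready for $\mathcal K_0$. At a ready end, $\mathcal K_i$ keeps $\mathsf R$ nontrivial. The following $\mathcal D$ advances the end by one cell if the first qubit of $\mathsf R$ is nontrivial, and otherwise leaves it in place. In both cases the end is ready for $\mathcal K_{i+1}$. Any other end advanced by $\mathcal D$ also becomes ready, because it enters a trivial cell. The final $\mathcal T\mathcal K_N$ makes a ready end outgoing. This proves properties 1 and 2.

Let $\Pi$ project on strings of a mover whose first qubit is nontrivial. Clifford conjugations ${\rm Ad}_g$ permute the nonidentity Pauli strings transitively, up to signs. The compression of $\mathcal K_i^\dagger\Pi\mathcal K_i$ to a trivial dial and a traceless mover is therefore

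$$\mathbb E_g\,{\rm Ad}_g^\dagger\,\Pi\,{\rm Ad}_g=p\cdot1,\tag{16}$$

where the average arises from the normalized trace over the dial.

With two ready ends, $\mathcal D$ changes $S$ to $S+\Pi_{\mathsf L}+\Pi_{\mathsf R}$. The two projectors act in different cells, and $\mathcal K_i$ is a product over cells that preserves the support. Equation (16) thus replaces them by independent Bernoulli variables. Iterating proves Eq. (15) and its single-end version. These are operator identities, so they hold for arbitrary superpositions.

Backward evolution has the same structure:

$$\tilde{\mathcal U}:=\mathcal G_{\mathsf R}\mathcal U^\dagger\mathcal G_{\mathsf R}^\dagger=(\mathcal T^\dagger\mathcal B^\dagger)(\mathcal T^\dagger\mathcal G_{\mathsf L}^\dagger)(\mathcal T^\dagger\mathcal G_{\mathsf C}^\dagger)(\mathcal T^\dagger\mathcal G_{\mathsf R}^\dagger).\tag{17}$$

Its substeps obey properties 1–3 with the roles of $\mathsf L$ and $\mathsf R$ exchanged.

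### C. Spectrum of the truncated propagator

By property 1, strings with at least one outgoing end span an invariant subspace of $\mathcal U_r$. Let $P_0$ project on its orthogonal complement. We treat the two diagonal blocks separately.

#### 1. Strings with an outgoing end

We show that if the string $\alpha$ has an outgoing end, then for every string $\beta$ and every $r\le\infty$,

$$|\langle\beta|\mathcal U_r^t|\alpha\rangle|\le[(N+1)\epsilon]^t=\lambda^{2t}.\tag{18}$$

This holds both in position space and at fixed $k$. It bounds the spectral radius of the block by $\lambda^2$.

Suppose the right end is outgoing. It advances by $4,\dots,4+N$ cells per period. The matrix element is therefore a sum, with phases, of at most $(N+1)^t$ amplitudes in which the end position is prescribed at the start and finish of every period. It suffices to bound each amplitude by $\epsilon^t$.

Write one amplitude as a tensor network whose vertices are the Heisenberg actions of individual gates. Outside the light cone all wires carry the identity, so the network is finite, with a unit vector on each open wire. Once the end position is prescribed, the outgoing condition and the truncation are both products of local projectors. They set certain wires to the identity and require the $\mathsf R$ input of one gate to be traceless.

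Now orient the $\mathsf R$ and $\mathsf C$ wires forward in time and the $\mathsf L$ wires backward. This orientation has no directed cycle. Indeed, no wire points to the left, so a cycle would lie in one cell. Wires that stay in a cell never lead to an earlier substep, so the cycle would lie in one block $\mathcal B$. There the $\mathsf R$ wires run from $\mathcal K_i$ to $\mathcal K_{i+1}$ and the $\mathsf L$ wires run oppositely. They connect disjoint sets of gates, because each dial is used only once.

We can therefore order the vertices and read the amplitude as a matrix element of a product of linear maps between unit vectors. It is bounded by the product of the norms of these maps.

Reversing the $\mathsf L$ wires of a gate replaces the gate by its partial transpose on $\mathsf L$. A controlled unitary is unchanged by transposition of a control and stays unitary under transposition of its target. Every vertex thus has norm at most one, and so does every projector.

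Finally, consider the gate $G_{\mathsf R}$ in the end cell. Its original $\mathsf L$ and $\mathsf C$ inputs are trivial. By Eq. (11), in the new orientation it maps

$$Z^\xi_{\mathsf L}\otimes a\ \longmapsto\ Z^\xi_{\mathsf C}\otimes M_{\mathsf R}(\xi)a$$

and annihilates all other strings of $\mathsf L$. Its norm is $\max_\xi\|M_{\mathsf R}(\xi)\|\le\epsilon$. There is one such vertex per period, which gives the bound $\epsilon^t$.

For an outgoing left end, reverse the $\mathsf R$ wires and use $G_{\mathsf L}$. The end position at that gate is fixed by its position at the finish of the period. This proves Eq. (18).

#### 2. Strings with no outgoing end

By property 1, $P_0\mathcal UP_0$ is the product of the four substeps, each compressed by $P_0$. By property 2, none of these moves an end outward. The matrix is therefore block triangular in length, and in a diagonal block both ends stay fixed after every substep.

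Consider such a block just before $\mathcal G_{\mathsf C}$. The preceding shift has left $\mathsf L$ trivial in the right end cell. Since the end is not outgoing, $\mathsf C$ is nontrivial there. For the end to stay fixed, $\mathsf R$ must be trivial after the gate. With these projections the gate acts as

$$1_{\mathsf L}\otimes a\otimes Z^\xi_{\mathsf R}\ \longmapsto\ Z^\xi_{\mathsf L}\otimes M_{\mathsf C}(\xi)a\otimes1_{\mathsf R},\tag{19}$$

and it annihilates the other strings of $\mathsf R$. By Eq. (12) this map has norm $\lambda$. The same holds at the left end.

For length $s\ge2$ the two end cells are distinct, so the block has norm at most $\lambda^2$. For $s=1$ both movers are trivial before and after the gate, which then acts as $M_{\mathsf C}(0)$. The other substeps and their adjoints fix $\sigma$. This block is therefore the direct sum of the eigenvalue $\lambda$ on $\sigma$ and a matrix of norm at most $\epsilon$. This proves Result 3(a).

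### D. Diverging leading eigenvectors

The first three substeps do not touch the emitter. In the fourth, each term with $\xi\ne0$ in the analog of Eq. (11) excites both movers. Hence

$$\mathcal U\sigma=\lambda\sigma+\phi,\qquad\|\phi\|^2=1-\lambda^2,\tag{20}$$

where $\phi$ has length 3 and two outgoing ends. Since $\mathcal U^m\phi$ has length at least $3+8m$, the sum

$$\mathfrak R_1=\sigma+\mathfrak R',\qquad\mathfrak R'=\sum_{m\ge0}\lambda^{-m-1}\mathcal U^m\phi\tag{21}$$

is finite at each length, and it satisfies $\mathcal U\mathfrak R_1=\lambda\mathfrak R_1$. Strings with two outgoing ends never shrink, so $P_{\le r}\mathfrak R_1$ is the leading eigenvector of $\mathcal U_r$.

In the equation $\lambda\mathfrak R'=\phi+\mathcal U\mathfrak R'$, the two terms on the right have no length in common. Take squared norms at each length and apply Eq. (15) to the four substeps. This gives

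$$\sum_sw_sy^s=y+\frac{(1-\lambda^2)\,y^3}{\lambda^2-h(y)},\qquad h(y)=y^8(1-p+py)^{2N}.\tag{22}$$

The polynomial $h$ has nonnegative coefficients, and those of $y^8$ and $y^9$ are positive. The positive root $y=1/\mu<1$ of $h(y)=\lambda^2$ is therefore simple, and every other root has larger modulus. Thus $w_s/\mu^s$ tends to a positive constant, with $\mu$ given by Eq. (3).

For the left eigenvector use Eq. (17), noting that $\mathcal G_{\mathsf R}$ preserves lengths and fixes $\sigma$. The emitted operator now passes through two more substeps before the period ends. The only change in Eq. (22) is that $y^3$ becomes $y^7(1-p+py)^{2N}$, so the growth factor is again $\mu$.

Finally, $\langle\sigma|\mathcal U_r^t|\sigma\rangle=\lambda^t$, so the leading eigenvalue has coefficient one in this correlation function. With $\langle\sigma|\mathfrak R_1\rangle=\langle\mathfrak L_1|\sigma\rangle=1$, the truncated eigenvectors therefore have overlap one. The condition number is the product of their norms, which proves Result 3(c).

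Equation (3) and the strict inequality between weighted arithmetic and geometric means now give

$$\lambda\,\mu^{v_{\rm B}}=\left[(1-p)\mu^{p}+p\,\mu^{p-1}\right]^N>1.\tag{23}$$

**This disproves Eq. (1).** For slow relaxation the violation is of second order and is set by the variance of the front:

$$d_{\rm T}=v_{\rm B}d_{\rm s}-\tfrac12Np(1-p)\,d_{\rm s}^2+O(d_{\rm s}^3).\tag{24}$$

For fast relaxation it is large. Equation (3) implies $4d_{\rm s}\le d_{\rm T}\le4d_{\rm s}+N\ln5$. Hence

$$\liminf_{\lambda\to0}\frac{d_{\rm s}v_{\rm B}}{d_{\rm T}}\ge1+\frac{3N}{16},$$

which is unbounded in $N$.

The model also attains the upper bound of Result 2. For $A=\sigma$, the left side of Eq. (7) vanishes when $s<8t+3$ and is at most $1+W_s^{1/2}$ otherwise, so Eq. (7) holds. The calculation leading to Eq. (22), applied at finite time, gives

$$\mathbb E\,y^{S_t}=\lambda^{2t}y+(1-\lambda^2)\,y^3\sum_{m=0}^{t-1}\lambda^{2(t-1-m)}h(y)^m.$$

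Thus $F(\theta)=\max\{-2d_{\rm T},\ln h(e^\theta)\}$, and $\theta_*=\ln\mu=d_{\rm s}$.

## IV. Discussion

The exponential cascade proposed in Ref. [3] follows from unitarity and locality whenever there is an isolated resonance. Its exponent is set by the rare histories in which an operator grows slowly. In our circuit the ratio $d_{\rm T}/d_{\rm s}$ lies strictly between the minimal front velocity $4$ and the butterfly velocity. It approaches $v_{\rm B}$ as the relaxation becomes slow.

Equation (24) suggests why Eq. (1) works well numerically. The four kicked Ising values of $|\lambda_1|\mu^{v_{\rm B}}$ in the main text of Ref. [3] lie between $1.002$ and $1.06$, on the side expected from Result 2(c). They rely on rough estimates of $v_{\rm B}$, and a less well converged case there gives $0.997$, so they do not constitute a test.

Our results have limits. The cells of the solvable circuit are finite but large, and its leading resonance has no backflow. For generic circuits, Eq. (7) and the convexity of $I$ remain assumptions. Proving convexity from locality would turn the upper bound in Eq. (8) into an equality for every circuit satisfying Eq. (7).

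## Appendix A: Choice of the gates

We use random sets of Pauli-type operators with small bias, as in approximate quantum encryption [16]. Hoeffding's inequality [17] states that the mean of $M$ independent centered variables in $[-1,1]$ exceeds $\eta$ in modulus with probability at most $2e^{-M\eta^2/2}$.

On a system of dimension $d$, choose strings $u(z)$, $z\in\mathbb F_2^m$, independently and uniformly, with the identity allowed. Conjugation by $u(z)$ multiplies each nonidentity string by a phase of mean zero. The Fourier coefficients (10) are therefore diagonal, and each entry is a mean of $2^m$ independent centered phases. Apply Hoeffding's inequality to the real and imaginary parts. Some entry exceeds $\epsilon$ in modulus with probability at most

$$4\cdot2^md^2\exp(-2^m\epsilon^2/4).\tag{A1}$$

When this is below one, a choice with all norms at most $\epsilon$ exists, and we fix it once and for all. Taking $m=n$ and $d=2^n$ gives $u_{\mathsf L}$ and $u_{\mathsf R}$.

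For $u_{\mathsf C}$ take $n=3m$ with $m$ odd, and split $z=(z',z'',z''')$ into three parts of $m$ bits. On $\mathsf C$ without the emitter, use the preceding construction with argument $z'''$. Here $\ln d=O(Nm^2)$, so the bound (A1) tends to zero as $m$ grows. On the emitter apply

$$\exp\!\left[-\tfrac i2(-1)^{b(z')}\varphi\,\sigma^{\rm x}\right](\sigma^{\rm z})^{b(z'')},\qquad\cos\varphi=\lambda,$$

where $b(y)=y_1+y_2y_3+\dots+y_{m-1}y_m$. The function $(-1)^b$ has mean zero, and its Fourier coefficients have modulus at most $2^{-(m-1)/2}$.

In the basis $(\sigma^{\rm x},\sigma^{\rm y},\sigma^{\rm z})$, conjugation by this unitary is

$${\rm diag}\!\left((-1)^{b(z'')},(-1)^{b(z'')},1\right)\left[{\rm diag}(1,\lambda,\lambda)+(-1)^{b(z')}\sin\varphi\,J\right],$$

where $J$ generates rotations about the x axis and $\|J\|=1$. Its mean is ${\rm diag}(0,0,\lambda)$. Its other Fourier coefficients have norm at most $2^{-(m-1)/2}$, which is below $\epsilon$ for large $m$.

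The Fourier coefficients factorize between the emitter and the rest of $\mathsf C$. On operators that are traceless on the rest, they all have norm at most $\epsilon$. This proves Eq. (12).

## Appendix B: Spreading of arbitrary local operators

Let $A$ be traceless, normalized, and supported in an interval $\Omega$. We work in position space and show that both ends become outgoing, up to an error exponentially small in $t$.

**Decay of coefficients.** Decompose the evolution by the period in which an outgoing end first appears:

$$\mathcal U^tA=(P_0\mathcal U)^tP_0A+\sum_{m=0}^t\mathcal U^{t-m}\phi_m.$$

Here $\phi_0=(1-P_0)A$ and $\phi_m=(1-P_0)\mathcal U(P_0\mathcal U)^{m-1}P_0A$. The first term stays in $\Omega$ and decays exponentially, by the block estimates of Sec. III C 2. The $\phi_m$ therefore lie in a fixed interval and have exponentially decaying norms. Equation (18) gives, for some $C,c>0$,

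$$\sup_\beta|\langle\beta|\mathcal U^tA\rangle|\le Ce^{-ct}.\tag{B1}$$

Only $O(t)$ translates contribute at fixed $k$, so all local correlations decay exponentially.

**Incoming ends.** Let $Q$ project on strings whose right end cell contains only $\mathsf L$. These ends are outgoing for $\tilde{\mathcal U}$. Put $\psi_t=\mathcal G_{\mathsf R}\mathcal U^tA=\tilde{\mathcal U}^{-t}\mathcal G_{\mathsf R}A$. We show that $b_t=\|Q\psi_t\|$ is exponentially small. Fix $\delta>0$ and consider three classes of strings, which together cover the range of $Q$.

First, take the strings with right end above $-(v_{\rm B}-\delta)t$. For a unit vector $\chi$ in the range of $Q$ with right end at $x$, the backward single-end identity gives

$$|\langle\chi|\psi_t\rangle|^2=|\langle\tilde{\mathcal U}^t\chi|\mathcal G_{\mathsf R}A\rangle|^2\le\Pr(x+4t+\zeta_{Nt}\in\Omega).$$

By Hoeffding's inequality, the weight of this class is exponentially small.

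Second, take the strings with left end below $-(v_{\rm B}+\delta)t$. Decompose $\mathcal U^tA$ by the period in which the left end becomes outgoing. There are $O(t)$ terms, each of norm at most one. The end does not advance before that period, and afterwards it obeys the forward single-end identity. This class therefore also has exponentially small weight.

All remaining strings lie in one interval of at most $2\delta t+1$ cells. There are at most $q^{4\delta t+2}$ of them, where $q$ is the cell dimension. The layer $\mathcal G_{\mathsf R}$ preserves the total weight in an interval. By Eq. (B1), this weight is exponentially small if $\delta$ is small enough.

**Resting ends.** Let $a_t$ be the norm of the part of $\mathcal U^tA$ whose right end is not outgoing. Apply $\mathcal G_{\mathsf R}$ to this part and split it with $Q$. The component in the range of $Q$ has norm $b_t$, because $\mathcal G_{\mathsf R}$ keeps $\mathsf R$ nontrivial at outgoing ends.

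The other component stays in the range of $1-Q$ under $\mathcal G_{\mathsf L}\mathcal T\mathcal B\mathcal T$, since the inverse of this unitary preserves the range of $Q$. After the next $\mathcal T$, its right end is either outgoing, or has $\mathsf C$ nontrivial and $\mathsf L$ trivial. In the second case, Eq. (19) shows that the part which fails to become outgoing in the last substep is contracted by $\lambda$. Hence

$$a_{t+1}\le\lambda a_t+b_t,$$

and $a_t$ decays exponentially. The same argument applies to the left end.

**Gaussian front.** We have shown that $\|(1-P_{\rm o})\mathcal U^mA\|$ is exponentially small in $m$. Passing to fixed $k$ costs at most a factor $O(\sqrt m)$. Take $m=\lfloor t^{1/4}\rfloor$ and apply Eq. (15) to $P_{\rm o}\mathcal U^mA$. Up to a vanishing error in total variation, $S_t$ is distributed as $8(t-m)+\zeta_{2N(t-m)}$ plus a term of size $O(m)$. The central limit theorem completes the proof of Result 3(b).

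## Appendix C: Cells made of qubits

The violation persists if each dial is replaced by $M$ qubits. Choose the smallest $M$ for which $2^M$ is at least $2^n$ times the order of the Clifford group. Distribute the dial states as evenly as possible among the group elements. Appendix A and Result 3(a) are unaffected.

The left side of Eq. (16) now lies between $p_-$ and $p_+$, where $p_\pm=p\pm2^{-n}$. For nonincreasing $f$, the left side of Eq. (15) is then bounded below by its expression at $p_+$ and above by its expression at $p_-$.

Take $f$ to be the indicator of $S\le s$ in the equation $\lambda\mathfrak R'=\phi+\mathcal U\mathfrak R'$. Induction on $s$ shows that $W_s$ is at least its value from Eq. (22) at $p_+$, so $d_{\rm s}\ge\ln\mu(p_+)$. The opposite comparison, applied to Eq. (20), shows that $\mathcal U^t\sigma$ spreads with asymptotic velocity at least $4+Np_-$.

The product in Eq. (23) is thus at least $\lambda\,\mu(p_+)^{4+Np_-}$. As $n\to\infty$ at fixed $\lambda$ and $N$, this tends to the value of Eq. (23) at $p=3/4$, which exceeds one.

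## References

[1] T. Prosen, *Ruelle resonances in quantum many-body dynamics*, J. Phys. A **35**, L737 (2002).

[2] M. Žnidarič, *Momentum-dependent quantum Ruelle-Pollicott resonances in translationally invariant many-body systems*, Phys. Rev. E **110**, 054204 (2024).

[3] U. Duh and M. Žnidarič, *Quantum many-body operator cascade as a route to chaos*, arXiv:2604.16720.

[4] U. Duh, F. Hübner, and M. Žnidarič, *Solvable relaxation in discrete unitary systems: Ruelle-Pollicott resonances and CMV matrices*, arXiv:2608.28575.

[5] A. Nahum, S. Vijay, and J. Haah, *Operator spreading in random unitary circuits*, Phys. Rev. X **8**, 021014 (2018).

[6] C. von Keyserlingk, T. Rakovszky, F. Pollmann, and S. Sondhi, *Operator hydrodynamics, OTOCs, and entanglement growth in systems without conservation laws*, Phys. Rev. X **8**, 021013 (2018).

[7] V. Khemani, D. A. Huse, and A. Nahum, *Velocity-dependent Lyapunov exponents in many-body quantum, semiclassical, and classical chaos*, Phys. Rev. B **98**, 144304 (2018).

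[8] A. Nahum, S. Roy, S. Vijay, and T. Zhou, *Real-time correlators in chaotic quantum many-body systems*, Phys. Rev. B **106**, 224310 (2022).

[9] J. A. Jacoby, D. A. Huse, and S. Gopalakrishnan, *Spectral gaps of local quantum channels in the weak-dissipation limit*, arXiv:2409.17238.

[10] C. Zhang, L. Nie, and C. von Keyserlingk, *Thermalization rates and quantum Ruelle-Pollicott resonances: insights from operator hydrodynamics*, arXiv:2409.17251.

[11] B. Bertini, P. Kos, and T. Prosen, *Exact correlation functions for dual-unitary lattice models in 1+1 dimensions*, Phys. Rev. Lett. **123**, 210601 (2019).

[12] B. Bertini, P. W. Claeys, and T. Prosen, *Exactly solvable many-body dynamics from space-time duality*, arXiv:2505.11489.

[13] A. Kapustin and D. Radamovich, *Chaos and thermalization in Clifford-Floquet dynamics*, arXiv:2601.00511.

[14] C. Jonay, V. Khemani, and M. Ippoliti, *Tri-unitary quantum circuits*, arXiv:2106.07686.

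[15] T. Holden-Dye, L. Masanes, and A. Pal, *Fundamental charges for dual-unitary circuits*, Quantum **9**, 1615 (2025).

[16] A. Ambainis and A. Smith, *Small pseudo-random families of matrices: derandomizing approximate quantum encryption*, arXiv:quant-ph/0404075.

[17] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Am. Stat. Assoc. **58**, 13 (1963).
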